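# Constrained de Bruijn Codes with Long Segments: Bounds, Construction, and Asymptotic Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence over an alphabet of size $\sigma$ is a $(b,k)$-constrained de Bruijn sequence if any $b$ consecutive windows of length $k$ in it are distinct. We determine the asymptotic behavior of the maximum rate $R_{DB}(b,k)$ of such sequences, for fixed $\sigma$ and growing $k$. Whenever $(\sigma^k-b)/k\to\infty$,
$$R_{DB}(b,k)=(1+o(1))\,\rho\!\left(\frac{b}{\sigma^k}\right)\frac1k\log_\sigma\frac{\sigma^k-b}{k},$$
where $\rho$ is a continuous, computable function which decreases from $\rho(0)=1$ to $\rho(1)=\log_\sigma(\sigma!)/\sigma$. For the remaining values of $b$ the rate is $O(1/k)$. In particular, the rate tends to one if and only if $b=o(\sigma^k)$, and it tends to zero if and only if $\sigma^k-b\le\sigma^{o(k)}$. We also find the first-order term of $1-R_{DB}(b,k)$ for $k\ll b\ll\sigma^k/k$.

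## I. Introduction

A de Bruijn sequence of order $k$ contains each of the $\sigma^k$ possible $k$-tuples exactly once. By the enumeration of van Aardenne-Ehrenfest and de Bruijn [3], one period of such a sequence carries $\kappa=\log_\sigma(\sigma!)/\sigma$ information symbols per position. Chee, Etzion, Kiah, Vardy, Vu, and Yaakobi [1] introduced a local version of this property, in which a $k$-tuple may recur, but only after at least $b$ positions. They used the resulting *constrained de Bruijn codes* to correct synchronization errors in the $\ell$-symbol read channel and in racetrack memories.

The basic parameter of the constraint is its maximum rate $R_{DB}(b,k)$. In [1] it is computed for small parameters, for $k=1$, and for binary codes with $b=3$. It is also observed there that $R_{DB}(\sigma^k,k)=0$. For large $b$, the main construction of [1] (Theorems 10 and 11) uses m-sequences over $\mathbb F_q$. It gives $(q^k-1,2k)$-constrained codes with rate about $k/(q^k+k)$. The authors ask for codes with exponential $b$ whose rate does not vanish, for better bounds on the rate, and for the value of $b$ at which the rate becomes zero. A revised version appeared as [2]; our comparisons refer to the text of [1].

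The closest related results concern words with no repeated $k$-tuple at all. Maurer [5] estimated the number of cycles of a given length in the de Bruijn graph. Elishco, Gabrys, Yaakobi, and Médard [4] used the local lemma to show that repeat-free words of length $n$ have rate tending to one when $k=a\log_\sigma n$ and $a>1$. Their argument adapts to the local constraint, and shows that $R_{DB}(b,k)\to1$ when $b$ is at most a small multiple of $\sigma^k/k$. It does not apply beyond this point, and it gives no upper bound.

In this paper we determine the rate for all $b$, up to an additive $o(1)$. Unless $\sigma^k-b=O(k)$, we determine it up to a factor $1+o(1)$ (Theorem 6). For example, in the binary case the rate tends

- to a limit between $0.75$ and $0.808$ if $b=2^{k-1}$;
- to $1/2$ if $b=2^k-\lfloor 2^k/k\rfloor$;
- to $\gamma/2$ if $b=2^k-\lfloor2^{\gamma k}\rfloor$ and $0<\gamma<1$.

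Thus a constant rate is possible even when every segment of $b$ windows must contain all but an exponentially small fraction of the $k$-tuples. For the parameters of the construction in [1], we show that the optimal rate is $1-(1+o(1))\frac{q-1}{q\ln q}q^{-k}$.

Our codes cut the de Bruijn graph into small pieces, visit the pieces in a fixed cyclic order, and store information in the route taken inside each piece. Several ingredients are known. The de Bruijn graph is a quotient of the wrapped butterfly network [6]. It converges locally to a Cayley graph of the lamplighter group [7], which is amenable, and this suggests that it can be cut cheaply. We also use cycle joining [8] and synchronization by a marker pattern [9].

The paper is organized as follows. Section II introduces walks, necklaces, and packings. Section III contains the upper bounds and Section IV the construction. In Section V we define and estimate $\rho$, and we prove the main theorem. Section VI treats rates close to one. Section VII lists what remains open.

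## II. Preliminaries

In this section we fix notation and describe the two structures used in the proofs. Throughout, $\sigma\ge2$ is fixed, $\Sigma=\mathbb Z_\sigma$, $k\geq 2$, and $1\le b\le\sigma^k$. Logarithms written $\log$, and entropies, are to base $\sigma$. We put
$$N=\sigma^k,\qquad d=N-b,\qquad \kappa=\frac{\log\sigma!}{\sigma},\qquad\theta=1-\frac1\sigma .$$
Implied constants may depend on $\sigma$. We write $x[i,j]$ for $x_i\cdots x_j$, and $x^R$ for the reversal of $x$.

### A. Walks and Necklaces in the de Bruijn Graph

**Definition 1** ([1]). A sequence is *$(b,k)$-constrained* if its windows of length $k$ starting at positions $i$ and $j$ differ whenever $0<|i-j|<b$. The set of these sequences of length $n$ is $\mathbb C_{DB}(n,b,k)$, and
$$R_{DB}(b,k)=\lim_{n\to\infty}\tfrac1n\log|\mathbb C_{DB}(n,b,k)|.$$

The limit exists by submultiplicativity, and it is nonincreasing in $b$. We often abbreviate it to $R$.

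Let $G$ be the de Bruijn graph whose vertices are the $(k-1)$-tuples and whose edges are the $k$-tuples. A *trail* is a walk with no repeated edge. A $(b,k)$-constrained sequence is a walk in $G$ in which any $b$ consecutive edges form a trail. The *transitions* of a trail at a vertex $v$ are its pairs of consecutive edges that meet at $v$.

**Lemma 1** (cycle joining). *Let $J$ be a set of vertices. Consider a family of edge-disjoint closed trails, and call two of them adjacent if they share a vertex of $J$. If the family is connected, then there is a single closed trail with the same edges and the same transitions at all vertices outside $J$.*

*Proof.* Two closed trails through $v$ merge if we take an edge entering $v$ in each of them and exchange the successors of these edges. Repeat this at vertices of $J$. ∎

For $x\in\Sigma^k$ and $i\in\mathbb Z_k$, let $\langle x,i\rangle$ be the edge $x[i+1,k]\,x[1,i]$. These rotations form a closed trail, the *necklace* of $x$, and the necklaces partition the edges of $G$. Hence every connected union of necklaces has an Euler circuit.

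If $x$ and $x'$ agree outside position $i$, then $\langle x,i-1\rangle$ ends and $\langle x',i\rangle$ starts at the vertex
$$v(x,i)=x[i+1,k]\,x[1,i-1].$$
We can therefore view a walk as a register of $k$ symbols whose positions are overwritten in cyclic order. The edge $\langle x,i\rangle$ means that the register holds $x$ and that position $i$ has just been written.

### B. Packings

**Definition 2.** An *$m$-packing* is a set $S\subseteq\Sigma^{2m}$ such that, for each $0\le i\le m$, the windows $w[i+1,i+m]$, $w\in S$, are distinct. Write its words as $xy$ with $x,y\in\Sigma^m$. The words $x$ form its *input set* and the words $y$ form its *output set*. Let $Z_m(j)$ be the number of $m$-packings of size $j$, and let $W(A)$ be the number with input set $A\subseteq\Sigma^m$.

Think of $xy$ as overwriting $x$ by $y$, one symbol at a time. A packing is then a set of such routes that never hold the same word at the same time, that is, a set of disjoint paths in a butterfly network. Packings of size $\sigma^m$ are the $(0,m,2)$-nets of discrepancy theory; see [10].

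The set $\{xx:x\in A\}$ is a packing, so $W(A)\ge1$. Packings are preserved by the *translations* $xy\mapsto(x+u)(y+u')$. They are also preserved by *reversal*, which turns input and output sets $A,B$ into $B^R,A^R$.

**Lemma 2.** *Choosing an $(m+\ell)$-packing is equivalent to choosing an $m$-packing $S_a$ for each $a\in\Sigma^\ell$, and then, for each $y\in\Sigma^m$, an $\ell$-packing with input set $\{a: y\text{ is an output of }S_a\}$.*

*Proof.* Write the words as $x\,a\,y\,a'$, with $x,y\in\Sigma^m$ and $a,a'\in\Sigma^\ell$. The windows at offsets $0,\dots,m$ consist of $a$ and a window of $xy$. The windows at offsets $m,\dots,m+\ell$ consist of $y$ and a window of $aa'$. ∎

Taking $\ell=1$ gives $Z_m(\sigma^m)=(\sigma!)^{m\sigma^{m-1}}$. Let $Z^*_m(j)$ be the largest number of $m$-packings of size $j$ that share both their input set and their output set. For $m\ge1$ put
$$\zeta_m(j)=\frac{\log Z_m(j)}{m\sigma^m},\qquad \zeta^*_m(j)=\frac{\log Z^*_m(j)}{m\sigma^m}.$$
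There are at most $4^{\sigma^m}$ pairs of sets, so
$$\zeta_m^*(j)\ge\zeta_m(j)-2/m,\qquad\text{and also}\qquad\zeta_1^*(\sigma)=\kappa.\tag{1}$$

**Definition 3.** Let $f_m$ be the least concave function on $[0,1]$ such that $f_m(j/\sigma^m)\ge\zeta_m(j)$ for $0\le j\le\sigma^m$.

The function $f_m$ is piecewise linear, with $f_m(0)=0$ and $f_m(1)=\kappa$.

## III. Upper Bounds on the Rate

In this section we prove two kinds of bounds. The first is tight when $b$ is a constant fraction of $N$. The second is tight when $d$ is small compared with $N$.

### A. A Bound from Packings

We use Shearer's inequality [11]. If each variable in a finite family belongs to at least $m$ of some given subfamilies, then the entropies of the subfamilies sum to at least $m$ times the entropy of the family. The same holds for conditional entropies.

**Theorem 1.** *Fix $m\ge1$. If $k\to\infty$ and $b/N\to\alpha>0$, then $\limsup\alpha R\le f_m(\alpha)+1/m$.*

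*Proof.* Let $T$ be a uniformly random trail with $b$ edges, viewed as a word of length $b+k-1$. Cutting a constrained walk into such trails shows that $R\le H(T)/b$. Let $Y_v$ be the set of transitions of $T$ at $v$. Together, these sets determine $T$. Let $E$ consist of the first and the last $k+m$ symbols of $T$.

For $u\in\Sigma^{k-m}$ define
$$S_u=\{xy:\ x,y\in\Sigma^m,\ xuy\text{ is a substring of }T\}.$$
Since $T$ has no repeated $k$-tuple, $S_u$ is an $m$-packing and $\sum_u|S_u|=b-m$.

Let $V_u$ be the set of vertices that contain $u$ as a substring. A transition at $v\in V_u$ is a substring of $T$ of length $k+1$. It either extends to a substring $xuy$ or lies inside $E$. Hence $S_u$ and $E$ determine $Y_v$ for all $v\in V_u$.

A vertex has $m$ windows of length $k-m$. They are distinct except for at most $m^2\sigma^{m-1}$ vertices, so every other vertex belongs to $m$ sets $V_u$. Shearer's inequality, conditioned on $E$, gives
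$$H(T)\le\frac1m\sum_uH(S_u)+O_m(k).$$
By first revealing $|S_u|$, we get $H(S_u)\le\sigma^m+m\sigma^m\,\mathbb E f_m(|S_u|/\sigma^m)$. The concavity of $f_m$ now yields
$$H(T)\le N\left(f_m\!\left(\frac{b-m}N\right)+\frac1m\right)+O_m(k).\qquad∎$$

### B. Bounds for Segments of Length Close to $\sigma^k$

Let $e_1,e_2,\dots$ be a constrained walk, and let $v_t$ be the initial vertex of $e_t$. For $t\ge b$, call an edge *available* at time $t$ if it is not one of $e_{t-b+1},\dots,e_{t-1}$. There are $d+1$ available edges. Let $a_t$ be the number of them that leave $v_t$.

Given the first $b-1$ edges, suppose that each later edge is chosen uniformly among these $a_t$ possibilities. Each constrained walk then has probability $\prod_t1/a_t$. Therefore
$$R\le\limsup_{n\to\infty}\frac1n\max\sum_{t=b}^n\log a_t,\tag{2}$$
where the maximum is over constrained walks with $n$ edges. Note that $\log a_t\le1$, and that a vertex occurs as $v_t$ at most $\sigma$ times in $b$ consecutive steps.

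**Lemma 3.** *If $1\le n\le\sigma$, then $\log n!\le\kappa\,n\log n$.*

*Proof.* The function $\gamma(x)=-\ln(1-x)/x$ increases on $(0,1)$. For $i\ge2$,
$$\frac{i\ln i-(i-1)\ln(i-1)}{\ln i}=1+\frac{\gamma(1/i)}{\gamma(1-1/i)},$$
and this decreases with $i$. Summing numerators and denominators over $2\le i\le n$ shows that $n\ln n/\ln n!$ decreases for $n\ge2$. At $n=\sigma$ it equals $1/\kappa$. ∎

The next lemma says that a small set of edges whose complement is a trail cannot branch often. Fix $h$ with $2\le h<k$. Call a word *regular* if its length is at least $h$ and its suffix of length $h$ has no period $p\le h/2$.

**Lemma 4.** *Let $F$ be the set of edges outside some trail, possibly empty. Let $\deg v$ be the out-degree of $v$ in $F$, and let $D\ge|F|+k$. Then*
$$\sum_{v\text{ regular}}\deg v\,\log\deg v\le\frac{D}{k-h}\log\frac{2D}h .$$

*Proof.* Add to $F$ a walk of $k-1$ edges from the start of the trail to its end, unless the trail is empty. In the resulting multiset of edges, in-degrees equal out-degrees. The multiset therefore splits into closed walks, that is, into cyclic sequences of total length at most $D$.

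For a word $w$ with $|w|\le k$, let $n(w)$ be the number of its occurrences in these sequences, read periodically. Then $n(w)=\sum_an(aw)=\sum_an(wa)$ for $|w|<k$. If $w$ is regular, its occurrences are more than $h/2$ apart, so
$$n(w)\le 2D/h.\tag{3}$$

For $|w|<k$ put
$$\eta(w)=\sum_an(wa)\log\frac{n(w)}{n(wa)}.$$
As a function of the vector $(n(wa))_a$, this expression is concave, homogeneous, and nonnegative. It is therefore superadditive and monotone. It follows that $\eta(w)\ge\sum_a\eta(aw)$ for $|w|\le k-2$, and that $\eta(v)\ge\deg v\log\deg v$ for each vertex $v$.

Let $\eta_j$ be the sum of $\eta(w)$ over the regular words of length $j$. For $|w|\ge h$, the word $aw$ is regular if and only if $w$ is. Hence $\eta_h\ge\dots\ge\eta_{k-1}$, and
$$(k-h)\,\eta_{k-1}\le\sum_{j=h}^{k-1}\eta_j=\sum_{e:\,n(e)\ge1}n(e)\sum_{\substack{h\le j<k\\ e[1,j]\text{ regular}}}\log\frac{n(e[1,j])}{n(e[1,j+1])}.$$
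All the logarithms are nonnegative. If $j_0$ is the first index in an inner sum, that sum is at most the telescoping sum over all $j\ge j_0$, and so at most $\log n(e[1,j_0])$. By (3), this is at most $\log(2D/h)$. Finally, $\sum_en(e)\le D$. ∎

**Theorem 2.** *Let $\lambda$ be an integer with $2\le\lambda<k$, and let $h=\lceil k/\lambda\rceil$. If $d\ge k$ and $\lambda d\le b$, then*
$$R\le\frac{\kappa(\lambda+2)}{\lambda(k-h)}\log\frac{2\lambda(\lambda+2)d}{k}+3\sigma^{-h/2}.$$

*Proof.* Split time into blocks of $L=\lambda d$ steps, and consider the block that starts at $t_0\ge b$. The $b-L$ edges $e_{t_0+L-b},\dots,e_{t_0-1}$ form a trail, and they are unavailable throughout the block. Let $F$ be the set of the other $d+L$ edges.

An edge used in the block stays unavailable until the block ends. So at the $i$-th visit to $v$ within the block, $a_t\le\deg v-i+1$. The visits to $v$ thus contribute at most $\log(\deg v)!$ to the sum in (2). Apply Lemmas 3 and 4 with $D=(\lambda+2)d$. The regular vertices contribute at most $\frac{\kappa D}{k-h}\log\frac{2D}h$ per block, which gives the first term after division by $L$.

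At most $2\sigma^{k-1-h/2}$ vertices are not regular. They contribute at most $2N\sigma^{-h/2}$ in any $b$ steps, and $N/b\le3/2$. ∎

The last theorem of this section is elementary. It shows that the threshold for zero rate, asked for in [1], is exactly $b=\sigma^k$. It also shows that the rate is exponentially small once $d\le(1-\epsilon)k$.

**Theorem 3.** *If $d\ge1$, then $(\log2)/N\le R\le2\sigma^{d+1}/b$.*

*Proof.* Traverse a fixed Euler circuit of $G$ repeatedly, and in each traversal either use or skip the loop $0^k$. No edge recurs in fewer than $N-1$ steps. This proves the lower bound.

The available edges form the complement of a trail that ends at $v_t$. They therefore split into simple cycles and at most one simple path, which starts at $v_t$. If $a_t\ge2$, then $v_t$ lies on one of these cycles, and this cycle has length at most $d$. At most $\sum_{p\le d}\sigma^p\le2\sigma^d$ vertices lie on such cycles. Now apply (2). ∎

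## IV. A Construction for Long Segments

In this section we construct codes that meet the bounds of Theorems 1 and 2. We first cover most of $G$ by wrapped butterflies. We then find many closed trails in each butterfly, and finally attach these trails to a fixed circuit.

### A. Tiling by Subcubes

A *subcube* of dimension $M$ is a set of words in $\Sigma^k$ which are arbitrary in $M$ *free* positions and prescribed elsewhere. A set $X\subseteq\Sigma^k$ is *proper* if the $k|X|$ edges $\langle x,i\rangle$, with $x\in X$ and $i\in\mathbb Z_k$, are distinct. The set of these edges is denoted by $E(X)$. For a subcube $Q$, the set $E(Q)$ is connected, since the necklaces of two words that differ in one position share a vertex.

**Lemma 5.** *For each $0<\epsilon<1$ there is a $k_0$ with the following property. If $k\ge k_0$ and $M\le(1-\epsilon)k$, then some proper set $X$ with $|E(X)|\ge(1-\epsilon)N$ is a disjoint union of subcubes of dimension $M$.*

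*Proof.* Fix positive integers $u,w$ with $\sigma^{-u}\le\epsilon/8$ and $u\le\epsilon w/4$, and put $a=w+2u$. For $x\in\Sigma^k$ define $\mu(x)\in\{0,1\}^k$ by setting $\mu_i=1$ if and only if $x_i=\dots=x_{i+a-1}=0$, with cyclic indices. Let $X_0$ be the set of words $x$ for which $\mu(x)$ is lexicographically smaller than each of its $k-1$ nontrivial rotations. Since $\mu$ commutes with rotation, $X_0$ is proper. Moreover, $E(X_0)$ consists of all $x$ for which no nontrivial rotation fixes $\mu(x)$.

If a nontrivial rotation fixes $\mu(x)$, then so does a rotation by some $p\in[k/3,k/2]$. For a given $p$, consider the pairs of windows of length $a$ that start at $ia+1$ and $ia+1+p$, where $0\le i<\lfloor k/(3a)\rfloor$. All these windows are disjoint. For a uniform $x$, exactly one window of a given pair is zero with probability at least $\sigma^{-a}$. Hence
$$|E(X_0)|\ge\big(1-k(1-\sigma^{-a})^{\lfloor k/(3a)\rfloor}\big)N=(1-o(1))N.$$

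Split the positions into consecutive intervals $I_0,J_1,I_1,\dots,J_n,I_n$ and a remainder of fewer than $u+w$ positions, where $|I_i|=u$ and $|J_i|=w$. Call $J_i$ *shielded* in $x$ if $x$ has a nonzero symbol in each of $I_{i-1}$ and $I_i$. A window of length $a$ that meets $J_i$ contains $I_{i-1}$ or $I_i$. So changing $x$ on its shielded intervals changes neither $\mu(x)$ nor the set of shielded intervals. Thus $X_0$ is a disjoint union of subcubes whose free positions are the shielded intervals.

For a uniform $x$, the number of intervals $I_i$ on which $x$ is zero is binomial with parameters $n+1$ and $\sigma^{-u}$. By Hoeffding's inequality, it exceeds $\epsilon n/4$ for only $o(N/k)$ words. For every other word, and for large $k$, the shielded intervals contain at least $(1-\epsilon/2)nw\ge(1-\epsilon)k$ positions. Discard the subcubes of dimension less than $(1-\epsilon)k$, and split the others into subcubes of dimension $M$. ∎

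For the rest of the section, fix $0<\epsilon<1/10$ and positive integers $r,g$, depending only on $\epsilon$, such that
$$\sigma^{-r}\le\epsilon,\qquad 3\,\frac{1+\ln(g+1)}{g+1}\le\epsilon .$$
Let $k\ge k_0(\epsilon)$ and $m\ge1$, and let $s\ge2$ be even with
$$r+g+sm\le(1-\epsilon)k.\tag{4}$$
A *piece* is a proper subcube $Q$ of dimension $r+sm$. It has $P=|E(Q)|=k\sigma^{r+sm}$ edges.

**Lemma 6.** *The edges of $G$ can be partitioned into connected unions of necklaces $K,C_1,\dots,C_t$, with $tP\ge(1-4\epsilon)N$, such that each $C_i$ contains $E(Q_i)$ for some piece $Q_i$, has at most $2P$ edges, and shares a vertex $u_i$ with $K$.*

*Proof.* Apply Lemma 5 with $M=r+g+sm$, and split each subcube into $\sigma^g$ pieces by fixing $g$ free positions. This gives $t_0\ge(1-\epsilon)N/P$ pieces. Each of them shares a vertex with at least $g$ others.

Start with the *cells* $E(Q)$. Repeatedly add an uncovered necklace to a cell with which it shares a vertex, until the cells cover $G$. At most $\epsilon N/P\le2\epsilon t_0$ cells then have more than $2P$ edges. Call these cells *large*.

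Call two cells adjacent if they share a vertex. The resulting graph is connected and has minimum degree at least $g$. It therefore has a dominating set of size at most $t_0(1+\ln(g+1))/(g+1)$ [12, Chapter 1]. If a dominating set of a connected graph is disconnected, two of its components are within distance three. So it can be made connected by at most tripling its size. Thus there is a connected dominating set of at most $\epsilon t_0$ cells.

Let $K$ be the union of these cells and the large cells. It is connected. The remaining $t\ge(1-3\epsilon)t_0$ cells are $C_1,\dots,C_t$. ∎

### B. Closed Trails in a Piece

To concatenate packings, the outputs of one must match the inputs of the next. We achieve this by alternating packings with their mirror images.

**Lemma 7.** *Let $Q$ be a piece, $w\in Q$, and $0\le j\le\sigma^m$. There are a set $V$ of vertices, all of whose incident edges lie in $E(Q)$, and a family $\mathcal T$ of closed trails in $E(Q)$, such that:*

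1. *each trail contains the edges of the necklace of $w$, and has length $P\big(\sigma^{-r}+(1-\sigma^{-r})j/\sigma^m\big)$;*
2. *no two trails have the same transitions on $V$;*
3. *$\log|\mathcal T|\ge(1-\sigma^{-r})\frac{sm}k\,P\,\zeta^*_m(j)$.*

*Proof.* Read the free positions from left to right, and write a word of $Q$ as $(y,x)$. Here $y\in\Sigma^r$, and $x=(x_1,\dots,x_s)$ with $x_i\in\Sigma^m$. The words with a given $y$ form a *slice*. Let $y_0$ be the slice of $w$. In this slice we take an Euler circuit of all its edges.

Let $A,B$ be input and output sets that attain $Z^*_m(j)$. With indices modulo $s$, define
$$O_i=\{x:\ x_i+x_{i+1}^R\in B\}\ \ (i\text{ odd}),\qquad O_i=\{x:\ x_i^R+x_{i+1}\in A\}\ \ (i\text{ even}).$$
In each slice $y\ne y_0$, *stage $i$* will overwrite $x_i$ and carry $O_{i-1}$ onto $O_i$. Every other position, including those of $y$, is rewritten with its current symbol.

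Fix $i$, and fix $x_{i'}$ for all $i'\neq i$. The values of $x_i$ allowed by $O_{i-1}$ and by $O_i$ are, respectively,

- $A-x_{i-1}^R$ and $B-x_{i+1}^R$, if $i$ is odd;
- $B^R-x_{i-1}^R$ and $A^R-x_{i+1}^R$, if $i$ is even.

By translation and reversal, in both cases there are $Z_m^*(j)$ packings with these input and output sets. Choose one for each slice $y\ne y_0$, each stage $i$, and each value of the other $x_{i'}$. The number of choices is
$$Z_m^*(j)^{(\sigma^r-1)s\sigma^{(s-1)m}},$$
and its logarithm is the bound in property 3.

By the definition of a packing, the chosen routes use distinct edges. Since $O_s=O_0$, they close up into edge-disjoint closed trails. In each slice $y\ne y_0$, these trails use $j\sigma^{(s-1)m}$ edges $\langle\cdot,p\rangle$ for each $p\in\mathbb Z_k$. Together with the Euler circuit, this gives the length in property 1.

Let $V$ be the set of vertices $v((y,x),p)$, where $y\ne y_0$ and $p$ is a position of $x$. All edges at such a vertex belong to a single slice. The transitions on $V$ determine the chosen packings.

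It remains to join the trails. A trail in the slice $y\ne y_0$ contains an edge $\langle(y,x),0\rangle$ with $x\in O_0$. For this $x$ and every $y'$, the edge $\langle(y',x),0\rangle$ belongs to one of our trails, and that trail passes through $v((y',x),p)$ for all $r$ positions $p$ of $y$. If $y'$ and $y''$ differ only in position $p$, the corresponding trails share this vertex. The vertex is not in $V$, since it is incident with several slices. By changing $y$ to $y_0$ one symbol at a time, we link every trail to the Euler circuit through vertices outside $V$. Lemma 1 completes the proof. ∎

### C. The Code

**Construction 1.** Take the partition of Lemma 6, and choose $j_1,\dots,j_t\in\{0,\dots,\sigma^m\}$. For each $i$ proceed as follows.

- Since $C_i$ is connected, a chain of necklaces of $C_i\setminus E(Q_i)$, possibly empty, links $u_i$ to the necklace of some $w\in Q_i$. Apply Lemma 7 to $Q_i$, $w$, and $j_i$.
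- Join each resulting trail to the chain by Lemma 1. If $j_i=\sigma^m$, join it instead to all the necklaces of $C_i\setminus E(Q_i)$.

These joins take place at vertices incident with an edge outside $E(Q_i)$, so the transitions on $V$ do not change. We obtain a family $\mathcal T_i$ of distinct closed trails in $C_i$. They all have the same length, and we let them start at $u_i$.

Fix an Euler circuit of $K$, with a starting point, and fix one visit of it to each $u_i$. A *round* is obtained by inserting a member of $\mathcal T_i$ at this visit, for every $i$. Insertions at the same visit are made in a fixed order. The codewords are the concatenations of rounds.

**Theorem 4.** *Let $\beta$ be the average of $j_i/\sigma^m$, and let $\zeta$ be the average of $\zeta_m^*(j_i)$. All rounds have the same length $\Lambda$, which satisfies $(\beta-4\epsilon)N\le\Lambda\le(\beta+5\epsilon)N$, and $\Lambda=N$ if $\beta=1$. For every $b\le\Lambda-2P$,*
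$$R_{DB}(b,k)\ge(1-5\epsilon)\,\frac{sm}k\cdot\frac{\zeta N}{\Lambda}.$$

*Proof.* By property 1 of Lemma 7, $tP\beta\le\Lambda\le tP(\beta+\epsilon)+(N-tP)$. This gives the bounds on $\Lambda$. If $\beta=1$, every edge is used.

A round is a trail. An edge of $K$ occupies the same position in every round. An edge of $C_i$ can occur only within a fixed interval of at most $2P$ positions. Hence no edge recurs in fewer than $\Lambda-2P$ steps, and the codewords are $(b,k)$-constrained.

Different choices of trails give different rounds. By property 3, the logarithm of the number of rounds is at least $(1-\epsilon)\frac{sm}k\,tP\zeta$, and $tP\ge(1-4\epsilon)N$. ∎

## V. The Asymptotic Rate

In this section we combine the bounds with the construction. We first define and estimate the function $\rho$, and then prove the main theorem.

### A. The Function $\rho$

**Lemma 8.** *The functions $f_m$ converge uniformly on $[0,1]$ to a concave continuous function $f$, and $|f-f_m|\le2/m$. If $k\to\infty$ and $b/N\to\alpha\in(0,1)$, then $R\to f(\alpha)/\alpha$.*

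*Proof.* Fix $m$, and fix a small $\epsilon$ with $\beta_0=\alpha+5\epsilon\le1$. Let $s$ be the largest even integer that satisfies (4). Then $sm/k\to1-\epsilon$, $P=o(N)$, and $t\to\infty$.

The point $(\beta_0,f_m(\beta_0))$ is a convex combination of two points $(j/\sigma^m,\zeta_m(j))$. Give the $j_i$ these two values, in the corresponding proportions. Then $\beta\to\beta_0$, and (1) gives $\liminf\zeta\ge f_m(\beta_0)-2/m$. For large $k$ we have $\Lambda-2P\ge b$, so Theorem 4 gives
$$\liminf R\ge(1-5\epsilon)(1-\epsilon)\frac{f_m(\beta_0)-2/m}{\alpha+10\epsilon}.$$
Let $\epsilon\to0$ and use Theorem 1. For all $m$ and $m'$,
$$f_m(\alpha)-\frac2m\le\alpha\liminf R\le\alpha\limsup R\le f_{m'}(\alpha)+\frac1{m'}.$$
The outer inequality holds for every $\alpha\in(0,1)$, and by continuity on $[0,1]$. All the claims follow. ∎

**Definition 4.** Put $\rho(\alpha)=f(\alpha)/\alpha$ for $0<\alpha\le1$, and $\rho(0)=1$.

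Since $f_m$ is obtained from a finite count, Lemma 8 shows that $\rho$ can be computed to any precision. For explicit estimates, put $\phi(n)=\prod_{i=0}^{n-1}(1-i/\sigma)$.

We need some known facts on negative dependence. A polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane.

- **(N1)** The multi-affine part of a homogeneous stable polynomial is stable or zero [13].
- **(N2)** If the generating polynomial of a family of $0/1$ random variables is stable, then the family is negatively associated [14].
- **(N3)** A union of independent negatively associated families is negatively associated. For nonnegative nonincreasing functions of disjoint subsets of such a family, the expectation of the product is at most the product of the expectations [15].

**Theorem 5.** *Let $0<\alpha\le1$, and let $X$ be binomial with parameters $\sigma$ and $\alpha$. Then*
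$$1+\frac{\mathbb E\log\phi(X)}{\sigma\alpha}\le\rho(\alpha)\le1+\frac{\log\mathbb E\phi(X)}{\sigma\alpha}<1.\tag{5}$$
*The function $\rho$ is continuous and nonincreasing on $[0,1]$, and $\rho(1)=\kappa$. As $\alpha\to0$,*
$$1-\rho(\alpha)=(1+o(1))\frac{\theta\alpha}{2\ln\sigma}.\tag{6}$$

*Proof.* **Lower bound.** Let $\alpha=j/\sigma^m$. In Lemma 2, choose the $S_a$ independently and uniformly among the packings of size $j$. By translation invariance, each $y$ is an output of $S_a$ with probability $\alpha$. Let $\mathbf A\subseteq\Sigma^\ell$ contain each word independently with probability $\alpha$. Jensen's inequality gives
$$\log Z_{m+\ell}(\sigma^\ell j)\ge\sigma^\ell\log Z_m(j)+\sigma^m\,\mathbb E\log W(\mathbf A).$$
Iterating this inequality, and then using continuity in $\alpha$, we obtain
$$f(\alpha)\ge\frac{\mathbb E\log W(\mathbf A)}{\ell\sigma^\ell}\qquad(0\le\alpha\le1,\ \ell\ge1).\tag{7}$$
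For $\ell=1$ we have $W(\mathbf A)=\sigma^{|\mathbf A|}\phi(|\mathbf A|)$, and (7) is the lower bound in (5).

**Upper bound.** For a set $A$ of inputs, let $\Pi_A=\sum_S\prod_yz_y$. The sum is over the packings $S$ with input set $A$, and the product is over the outputs $y$ of $S$. For $A\subseteq\Sigma^{m+1}$ and $a\in\Sigma$, put $A_a=\{x:xa\in A\}$. By Lemma 2, $\Pi_A$ is the multi-affine part of $\prod_a\Pi_{A_a}$, after $z_y$ is replaced by $\sum_{a'}z_{ya'}$. For $m=0$ the polynomial is $1$ or a single variable. By (N1) and induction, every $\Pi_A$ is stable.

Let $S_a$ be independent uniform packings with input sets $A_a$, and let $n_y$ be the number of them that have $y$ as an output. By translation of the outputs, $y$ is an output of $S_a$ with probability $\alpha_a=|A_a|/\sigma^m$. So $\Phi(\alpha_0,\dots,\alpha_{\sigma-1})=\mathbb E\phi(n_y)$ does not depend on $y$. It is a symmetric polynomial which is positive on $[0,1]^\sigma$. Lemma 2, (N2), and (N3) give
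$$W(A)=\sigma^{|A|}\prod_aW(A_a)\cdot\mathbb E\prod_y\phi(n_y)\le\sigma^{|A|}\prod_aW(A_a)\cdot\Phi(\alpha_0,\dots,\alpha_{\sigma-1})^{\sigma^m}.$$

Let $\alpha$ be the mean of the $\alpha_a$, which is the density of $A$. Expand $\log\Phi$ around $(\alpha,\dots,\alpha)$. By symmetry the linear term vanishes, so for a constant $C\geq0$,
$$\log\Phi(\alpha_0,\dots,\alpha_{\sigma-1})\le\log\mathbb E\phi(X)+C\sum_a(\alpha_a^2-\alpha^2).$$
Put $U(\alpha)=\alpha+\frac1\sigma\log\mathbb E\phi(X)$. For $A\subseteq\Sigma^m$ of density $\alpha$, put $\omega(A)=\sigma^{-m}\log W(A)+C\alpha^2$. The last two displays give
$$\omega(A)\le U(\alpha)+\frac1\sigma\sum_a\omega(A_a).$$

The polynomial $\sum_n\binom\sigma n\phi(n)(\sigma z)^n=\sum_n\binom\sigma n^2n!\,z^n$ counts the matchings of $K_{\sigma,\sigma}$, so all its roots are real and negative [16]. Hence $\mathbb E\phi(X)=\prod_{i=1}^\sigma(1-\alpha+\gamma_i\alpha)$ with $\gamma_i>0$, and $U$ is concave. Induction now gives $\omega(A)\le mU(\alpha)+C$ for $A\subseteq\Sigma^m$. There are at most $2^{\sigma^m}$ input sets, so $f_m\le U+(C+1)/m$. This proves the upper bound in (5).

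**The remaining claims.** The function $f$ is concave and continuous, with $f(0)=0$ and $f(1)=\kappa$. Hence $\rho$ is continuous and nonincreasing on $(0,1]$, and $\rho(1)=\kappa$. Continuity at $0$ follows from (5).

Since $\mathbb E\phi(X)=1-\frac{\sigma-1}2\alpha^2+O(\alpha^3)$, the upper bound in (5) gives one half of (6). For the other half we use (7). Two inputs whose last differing position is $i$ collide exactly when their outputs agree in the first $i$ symbols. There are $\frac\theta2\sigma^{\ell+i}$ such pairs in $\Sigma^\ell$. Therefore
$$\rho(\alpha)\ge1+\frac{\theta\alpha}2\cdot\frac1\ell\sum_{i=1}^\ell\sigma^i\log(1-\sigma^{-i})-O_\ell(\alpha^2).$$
The average in this formula tends to $-1/\ln\sigma$ as $\ell\to\infty$. ∎

**Example 1.** For $\sigma=2$, the bounds (5) are
$$1-\frac\alpha2\le\rho(\alpha)\le1+\frac1{2\alpha}\log_2\Big(1-\frac{\alpha^2}2\Big).$$
They coincide at both ends of the interval, and they give $0.75\le\rho(1/2)\le0.808$.

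### B. The Main Theorem

**Theorem 6.** *Fix $\sigma\ge2$. If $k\to\infty$ and $(\sigma^k-b)/k\to\infty$, then*
$$R_{DB}(b,k)=(1+o(1))\,\rho\!\left(\frac b{\sigma^k}\right)\frac1k\log\frac{\sigma^k-b}k .$$

*Proof.* By passing to a subsequence, we may assume that $b/N\to\alpha\in[0,1]$.

If $\alpha<1$, then $\frac1k\log(d/k)\to1$, and we must show that $R\to\rho(\alpha)$. For $\alpha>0$ this is Lemma 8. For $\alpha=0$, monotonicity in $b$ gives $\liminf R\ge\rho(\alpha')$ for every $\alpha'\in(0,1)$. Since $\rho(\alpha')\to1$ as $\alpha'\to0$, we get $R\to1$.

Now let $\alpha=1$, so that $\rho(b/N)\to\kappa$ and $d=o(N)$. For each fixed $\lambda$, Theorem 2 gives
$$\limsup\frac{kR}{\log(d/k)}\le\kappa\,\frac{\lambda+2}{\lambda-1}.$$
Letting $\lambda\to\infty$ proves the upper bound.

For the lower bound, use Construction 1 with $m=1$ and all $j_i=\sigma$. Let $s$ be the largest even integer that satisfies both (4) and $2k\sigma^{r+s}\le d$. Since $\log(d/k)\le k$, we have
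$$s\ge(1-\epsilon)\log(d/k)-O_\epsilon(1)\to\infty.$$
Here $\Lambda=N$, $\zeta=\kappa$, and $b\le\Lambda-2P$. Theorem 4 gives $R\ge(1-5\epsilon)\kappa s/k$. Let $\epsilon\to0$. ∎

**Corollary 1.** *As $k\to\infty$, uniformly for $1\le b\le\sigma^k$,*
$$R_{DB}(b,k)=\rho\!\left(\frac b{\sigma^k}\right)\frac{\log(\sigma^k-b+1)}k+o(1).$$
*In particular, $R\to1$ if and only if $b=o(\sigma^k)$, and $R\to0$ if and only if $\log(\sigma^k-b+1)=o(k)$.*

*Proof.* Every sequence of parameters has a subsequence on which either $d/k\to\infty$ or $d=O(k)$. In the first case apply Theorem 6. In the second, Theorem 2 and monotonicity give $R=O(1/k)$, and both sides tend to zero. The last statement holds because $\kappa\le\rho(\alpha)<1$ for $\alpha>0$. ∎

## VI. Codes with Rate Close to One

For $b=o(N)$, Theorem 6 says only that the rate tends to one. In this section we find the first-order loss for $k\ll b\ll N/k$. The lower bound on the rate uses a counting method from the theory of power-free words; see, for example, [17].

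For the upper bound we use Suen's inequality, in the form given by Janson [18]. Consider finitely many events, each determined by a set of independent coordinates, and call two events adjacent if their sets intersect. Let $\mu$ be the sum of the probabilities of the events. Let $\Delta$ be the sum of the joint probabilities of adjacent pairs. Let $\delta$ be the largest total probability of the neighbors of one event. Then no event occurs with probability at most $\exp(-\mu+\Delta e^{2\delta})$.

**Theorem 7.** *If $2k<b\le N/(6k)$, then*
$$1-R_{DB}(b,k)=\frac{\theta}{\ln\sigma}\cdot\frac bN\left(1+O\Big(\frac kb+\frac{kb}N\Big)\right).$$

*Proof.* Put $\alpha=b/N$ and $c_n=|\mathbb C_{DB}(n,b,k)|$. Append a symbol to a constrained word of length $n\ge k$. Suppose that in the new word $x$, the last window repeats the window $p<b$ positions earlier. Then $x$ is determined by $p$ and by its first $n+1-k$ symbols. Unless $p=n+1-k$, we also have $x_{n+1-k}\ne x_{n+1-k-p}$, since otherwise the repetition would have occurred one step earlier. Hence
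$$c_{n+1}\ge\sigma c_n-\big((b-2)(\sigma-1)+\sigma\big)c_{n-k}\ge\sigma c_n-b(\sigma-1)c_{n-k}.$$
Let $\xi=\theta\alpha(1+2k\alpha)$. Since $k\alpha\le1/6$, we have $\xi(1-\xi)^k\ge\xi(1-k\xi)\ge\theta\alpha$. By induction, $c_{n+1}\ge\sigma(1-\xi)c_n$ for all $n$. Thus $(1-R)\ln\sigma\le\theta\alpha(1+O(k\alpha))$.

Conversely, let $x$ be uniform in $\Sigma^n$. For $2k\le p<b$ and $b+k\le t\le n$, let $\mathcal E_{t,p}$ be the event that
$$x_i=x_{i-p}\ \text{ for } t-k<i\le t,\qquad x_{t-k}\ne x_{t-k-p}.$$
None of these events occurs for a constrained word. Each of them has probability $\theta/N$ and is adjacent to at most $12kb$ others. We claim that two distinct events have joint probability at most $N^{-2}$.

For a fixed $p$, the differences $x_i-x_{i-p}$ are independent and uniform. So $\mathcal E_{t,p}$ and $\mathcal E_{t',p}$ are disjoint if $0<|t-t'|\le k$, and independent if $|t-t'|>k$.

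Now let $p\ne p'$. The equalities of each event form a matching between a lower and an upper interval of length $k$, and these intervals are more than $k$ apart. A cycle in the union of the two matchings would require the two lower intervals to meet, and likewise the two upper ones. It would then alternate between steps $+p$ and $-p'$, and could not close. So the $2k$ equalities form a forest, and they all hold with probability $N^{-2}$. This proves the claim.

We have $\mu=(n-b-k+1)(b-2k)\theta/N$, $\delta\le2$, and $\Delta\le12nk\alpha^2$. Suen's inequality gives $(1-R)\ln\sigma\ge\theta(b-2k)/N-O(k\alpha^2)$. ∎

**Corollary 2.** *Over an alphabet of size $q$,*
$$R_{DB}(q^k-1,2k)=1-(1+o(1))\frac{q-1}{q\ln q}\,q^{-k}.$$

The estimate of Theorem 7 does not extend to all $b=o(N)$. By Lemma 8 and (6), if $b=\lfloor\alpha N\rfloor$, and if $k\to\infty$ first and then $\alpha\to0$, the loss is asymptotic to $\theta\alpha/(2\ln\sigma)$. This is half the value in Theorem 7.

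## VII. Conclusions and Open Problems

We have determined the rate of $(b,k)$-constrained de Bruijn codes up to $o(1)$ for all $b$, and up to a factor $1+o(1)$ unless $\sigma^k-b=O(k)$. The rate stays bounded away from zero as long as $\sigma^k-b$ is exponential in $k$. The following questions are not settled here.

1. Find a closed form for $\rho(\alpha)$ when $0<\alpha<1$. We have only a limit with an explicit error term, and the estimates of Theorem 5.
2. Determine the behavior of the rate when $\sigma^k-b=O(k)$, beyond the bounds of Theorems 2 and 3.
3. Locate the transition between the constants $\theta$ and $\theta/2$ in the first-order loss. We expect it to occur when $b$ has order $\sigma^k/k$.
4. Find efficient encoders and decoders that attain the rate of Theorem 6.
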